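# Sharp bounds for s-Ramsey and almost s-Ramsey degrees

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dzhafarov showed that the s-Ramsey and almost s-Ramsey degrees agree below $\mathbf 0'$ and differ below $\mathbf 0''$. We show that they differ below every $\mathbf c$ with $\mathbf 0'<\mathbf c\le\mathbf 0''$, and that there is a low$_2$ almost s-Ramsey degree. We determine the double jumps of both classes: they are all degrees $\ge\mathbf 0''$ in the almost s-Ramsey case, and exactly the degrees PA over $\mathbf 0''$ in the s-Ramsey case. We also show that the principle $\mathsf{ASRAM}$ is incomparable with both $\mathsf{SRT}^2_2$ and $\mathsf{RT}^2_2$ on $\omega$-models.

## 1. Introduction

A *solution* to a set $A\subseteq\omega$ is an infinite subset of $A$ or of its complement. A set $D$ is *s-Ramsey* if it computes a solution to every $\Delta^0_2$ set. Equivalently, $D$ computes an infinite homogeneous set for every computable stable coloring $[\omega]^2\to2$. It is *Ramsey* if it does so for all computable colorings $[\omega]^2\to 2$.

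A *martingale* is a function $M:2^{<\omega}\to\mathbb Q^{\ge0}$ with $2M(\sigma)=M(\sigma0)+M(\sigma1)$. A class is *$\Delta^0_2$-null* if some $\Delta^0_2$ martingale is unbounded along each of its members. A set $D$ is *almost s-Ramsey* if the class of $\Delta^0_2$ sets with a $D$-computable solution is not $\Delta^0_2$-null.

The principles $\mathsf{SRAM}$ and $\mathsf{ASRAM}$ of [Dz] assert that s-Ramsey and almost s-Ramsey sets, respectively, exist relative to every set. We write $P\gg X$ when $P$ has PA degree over $X$.

### Previous results

- Mileti [Mi] proved that $\mathbf 0'$ is the only $\Delta^0_2$ s-Ramsey degree and that no s-Ramsey degree is low$_2$. Patey [P1] extended these obstructions to several weaker principles.
- Hirschfeldt and Terwijn [HT] proved that the class of low sets is not $\Delta^0_2$-null.
- Dzhafarov [Dz, Theorems 1.5 and 1.6] proved that $\mathbf 0'$ is the only $\Delta^0_2$ almost s-Ramsey degree, and that some $D\le_T\emptyset''$ is almost s-Ramsey but not s-Ramsey.

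Dzhafarov [Dz, Questions 4.4 and 5.9] asked whether there is a low$_2$ almost s-Ramsey degree, whether $\mathsf{ASRAM}$ implies $\mathsf{SRAM}$, and whether either of $\mathsf{ASRAM}$ and $\mathsf{SRT}^2_2$ implies the other. To my knowledge these questions have remained open. His further question, whether $\mathsf{ASRT}^2_2$ implies $\mathsf{WWKL}_0$, has a negative answer by Liu [L2].

### New results

Call $C\ge_T\emptyset'$ *traceable over $\emptyset'$* if for every function $F\le_TC$ there are finite sets $T_n$, with canonical indices computable from $\emptyset'$, such that $|T_n|\le2^n$ and $F(n)\in T_n$ for almost all $n$.

**Theorem A.** *Let $C\ge_T\emptyset'$.*

1. *If $C\gg\emptyset'$, there is an almost s-Ramsey set $D$ that is not s-Ramsey and satisfies $D'\le_TC$. In particular, there is a low$_2$ such set.*
2. *If $C$ computes a function not dominated by any $\Delta^0_2$ function, then $C$ computes an almost s-Ramsey set that is not s-Ramsey.*
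3. *If $C$ is traceable over $\emptyset'$, then every almost s-Ramsey $D\le_TC$ computes $\emptyset'$, and so is s-Ramsey.*

Part (1) improves Dzhafarov's bound $D\le_T\emptyset''$ to $D''\le_T\emptyset''$, which is optimal in the low$_n$ hierarchy. Part (2) applies whenever $\emptyset'<_TC\le_T\emptyset''$, by the relativized Miller–Martin theorem [MM]. Thus, for $\mathbf 0'\le\mathbf c\le\mathbf 0''$, the two notions agree below $\mathbf c$ if and only if $\mathbf c=\mathbf 0'$. Part (3) extends Dzhafarov's agreement theorem from $\emptyset'$ to continuum many oracles, which exist by the relativization of [TZ].

**Theorem B.** *Every $C\ge_T\emptyset''$ is Turing equivalent to the double jump of an almost s-Ramsey set. In contrast, the following are equivalent:*

1. *$C\gg\emptyset''$;*
2. *$C\equiv_TD''$ for some Ramsey set $D$;*
3. *$C\equiv_TD''$ for some s-Ramsey set $D$.*

*In particular, there is a low$_3$ Ramsey degree.*

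This replaces Mileti's low$_2$ obstruction by an exact characterization.

**Theorem C.**

1. *There is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{ASRAM}$, all of whose sets are computable in one low$_2$ set, in which $\mathsf{SRT}^2_2$ and hence $\mathsf{SRAM}$ fail.*
2. *There is an $\omega$-model of $\mathsf{RCA}_0+\mathsf{RT}^2_2$ containing no almost s-Ramsey set. In this model $\mathsf{ASRAM}$ fails.*

Theorems A and C answer the open questions listed above.

## 2. Preliminaries

We write $\mu$ for the fair-coin measure and $D^{[c]}=\{k:\langle c,k\rangle\in D\}$.

We use the uniform relativized low basis theorem [JS] and relativized Friedberg jump inversion. Recall that $P\gg X$ if and only if $P$ computes a $\{0,1\}$-valued function that agrees with $\Phi^X_x(x)$ whenever the latter is $0$ or $1$. Such a function computes $X$ and a member of every nonempty $\Pi^0_1(X)$ class. It also uniformly selects a true sentence from any finite list of $\Pi^0_1(X)$ sentences that contains one.

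The $\Delta^0_2$-null classes are closed under finite unions and under complementing every member. So $D$ is almost s-Ramsey if and only if the $\Delta^0_2$ sets with an infinite $D$-computable *subset* do not form a $\Delta^0_2$-null class.

**Lemma 2.1.** *Let $(V_n)$ be a $\emptyset'$-computable sequence of clopen sets with $\mu(V_n)\le2^{-n}$. The class of sets lying in infinitely many $V_n$ is $\Delta^0_2$-null.*

*Proof.* The function $\sigma\mapsto\sum_n\mu(V_n\mid[\sigma])$ is a $\emptyset'$-computable real-valued martingale, unbounded along each such set. By Schnorr's approximation lemma (see [DH, §7.1]), it can be replaced by a rational-valued one. ∎

The next device comes from the classical proof that almost every set is GL$_1$. Patey [P2] uses it in a related setting. Let $b(x)$ be least such that
$$U_x=\{D:\Phi^D_x(x)\!\downarrow\ >b(x)\}$$
has measure at most $2^{-x-3}$. This is a $\Pi^0_1$ condition satisfied by all large numbers, so $b\le_T\emptyset'$. Call $D$ *tame* if $D\notin\bigcup_xU_x$.

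**Lemma 2.2.**

(a) *For each Turing functional $\Theta$ there is $h\le_T\emptyset'$ such that $\Theta^D(y)\le h(y)$ whenever $D$ is tame and $\Theta^D(y)\!\downarrow$. The same holds for running times.*

(b) *If $X$ is computable in a tame set, then $X'\equiv_TX\oplus\emptyset'$.*

(c) *There is a $\Delta^0_2$ partition $\omega=L_0\sqcup L_1$ such that neither part has an infinite subset that is c.e. in a tame set.*

*Proof.* Part (a) follows from the s-m-n theorem, since running times are themselves values of a functional. For (b), use (a) to bound the halting time of $\Phi^X_x(x)$.

For (c), apply (a) to $\Theta^D(e,n)=\Phi^D_e(n)$ and put
$$g(n)=1+\max\{n,h(0,n),\dots,h(n,n)\}.$$
Then $g$ eventually exceeds every function computable in a tame set. Let $n_0=0$ and $n_{k+1}=g(n_k)$. An infinite set that is c.e. in a tame set meets almost every interval $[n_k,n_{k+1})$. Assign these intervals alternately to $L_0$ and $L_1$. ∎

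## 3. The main construction

If $c=\langle n,i,e\rangle$, we say that column $c$ and its coordinates $\langle c,k\rangle$ have *level* $n$. Let $D_{<n}$ be the set of elements of $D$ of level less than $n$.

**Theorem 3.1.** *There is a nonempty $\Pi^0_1(\emptyset')$ class $\mathcal P$ of tame sets with the following properties.*

(a) *Let $D\in\mathcal P$, let $X\le_TD_{<n}$, and let $M\le_TX'$ be a martingale. For some $c$ of level $n$, we have $D^{[c]}\le_TX'$ and $M$ is bounded along $D^{[c]}$.*

(b) *There are a computable sequence $(c_e)$ and sets $A_e$, uniformly enumerated by $\emptyset'$ in increasing order, such that each infinite $A_e$ equals $D^{[c_e]}$ for all $D\in\mathcal P$, and the class of infinite $A_e$ is not $\Delta^0_2$-null.*

The idea is to start with a random $D$ and fix the next bit of a column only when the associated martingale has converged far enough. Columns belonging to partial martingales stay random, so we never need to know which martingales are total.

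*Proof.* The construction is computable in $\emptyset'$.

**Oracles.** By Lemma 2.2(a), choose $h\le_T\emptyset'$ such that, for $c=\langle n,i,e\rangle$ and tame $D$, the computation $\Phi_i^{D_{<n}}(x)$ halts within $h(c,x)$ steps if it halts at all. For arbitrary $D$, put
$$X_c(D)=\{x:\Phi_i^{D_{<n}}(x)\text{ outputs }1\text{ within }h(c,x)\text{ steps}\},$$
and for $\xi\in2^{<\omega}$ let $E_{c,\xi}=\{D:\xi\prec X_c(D)\}$. This is a clopen set depending only on coordinates of level less than $n$, and $\emptyset'$ computes its canonical index.

**Martingales.** Regard $\Phi_e^{X\oplus\emptyset'}$ as a partial function $M_e^X:2^{<\omega}\to\mathbb Q^{\ge0}$. Let $M_e^\xi$ be the part computed within $|\xi|$ steps using only the initial segment $\xi$ of $X$.

Let $\lambda$ be the empty string, and let $\xi^-$ be $\xi$ without its last bit. Put $\ell_e(\lambda)=0$. Put $\ell_e(\xi)=\ell_e(\xi^-)+1$ if $M_e^\xi$ is defined on all strings of length at most $\ell_e(\xi^-)+1$ and is a martingale there with initial value $1$. Otherwise put $\ell_e(\xi)=\ell_e(\xi^-)$. If $M_e^X$ is a total martingale with initial value $1$, then $\ell_e(X{\restriction}r)\to\infty$.

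**Rules.** A *rule* is a triple $(E,z,j)$, where $z$ is a coordinate, $j<2$, and $E$ is a clopen set depending only on coordinates of lower level than $z$. A set $D$ *obeys* the rule if $D\in E$ implies $D(z)=j$.

Let $p$ be a finite set of rules in which distinct rules for the same coordinate have disjoint clopen sets. Define a probability measure $\mu_p$ by generating $D$ level by level: each bit is an independent fair coin unless a rule applies to it, in which case it takes the prescribed value.

The density of $\mu_p$ with respect to $\mu$ is a product with one factor for each rule $(E,z,j)$. The factor is $1$ off $E$. On $E$ it is $2$ if $D(z)=j$ and $0$ otherwise. Hence $\mu_p\le2^{|p|}\mu$. Moreover, if $E$ is disjoint from the clopen sets of the rules in $p$ for $z$, then
$$\mu_p=\tfrac12\big(\mu_{p\cup\{(E,z,0)\}}+\mu_{p\cup\{(E,z,1)\}}\big).\tag{1}$$

**The potential.** Computably list the pairs $(c,\xi)$ with $\xi\ne\lambda$, without repetition, so that $(c,\xi^-)$ precedes $(c,\xi)$ whenever $\xi^-\neq\lambda$. Stage $s$ treats the $s$-th pair. Put $K_c=2^{c+3}$.

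For $c=\langle n,i,e\rangle$, define $V_{s,c}(D)$ as follows. Let $\xi$ be the longest prefix of $X_c(D)$ such that $(c,\xi)$ is treated before stage $s$, or $\lambda$ if there is none. Starting with capital $1$, run $M_e^\xi$ along $D^{[c]}{\restriction}\ell_e(\xi)$, stopping as soon as the capital is at least $K_c$. Let $V_{s,c}(D)$ be the resulting capital. Set
$$F_s=\sum_x\mathbf 1_{U_x}+\sum_c V_{s,c}/K_c .$$

Each $V_{s,c}$ is locally constant, and it is identically $1$ unless column $c$ was treated before stage $s$. Also, $\mu_p(U_x)$ is a left-c.e. real bounded by $2^{|p|-x-3}$. So $\emptyset'$ computes $\int F_s\,d\mu_p$ to any precision, uniformly in $s$ and $p$. Note that $\int F_0\,d\mu\le1/2$.

**Construction.** Let $p_0=\emptyset$. Suppose stage $s$ treats $(c,\xi)$, where $c=\langle n,i,e\rangle$. If $\ell_e(\xi)=\ell_e(\xi^-)$, then $F_{s+1}=F_s$, and we put $p_{s+1}=p_s$.

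Otherwise let $k=\ell_e(\xi^-)$, $z=\langle c,k\rangle$ and $E=E_{c,\xi}$. We will add a rule $(E,z,j)$. Any earlier rule for $z$ came from a pair $(c,\eta)$ with $\ell_e(\eta^-)=k<\ell_e(\eta)$. Such an $\eta$ is incomparable with $\xi$, so $E_{c,\eta}\cap E=\emptyset$. Since $E$ depends only on lower levels, the two sets $E\cap\{D:D(z)=j\}$ therefore have equal $\mu_{p_s}$-measure.

On $E$, the rules added for proper prefixes of $\xi$ make $D^{[c]}{\restriction}k$ almost surely equal to a fixed string $\sigma$. The difference $F_{s+1}-F_s$ vanishes off $E$. If betting has already stopped along $\sigma$, it also vanishes almost surely on $E$. If not, then almost surely on $E$ it equals
$$\big(M_e^\xi(\sigma^\frown D(z))-M_e^\xi(\sigma)\big)/K_c .$$
In either case $\int F_{s+1}\,d\mu_{p_s}=\int F_s\,d\mu_{p_s}$. By (1), $\emptyset'$ can find $j$ such that $p_{s+1}=p_s\cup\{(E,z,j)\}$ satisfies
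$$\int F_{s+1}\,d\mu_{p_{s+1}}<\int F_s\,d\mu_{p_s}+2^{-s-3}.$$

**Verification.** For every $s$ we have $\int F_s\,d\mu_{p_s}\le3/4$. So some $D$ obeys $p_s$ and has $F_s(D)<1$. Therefore
$$\mathcal P_s=\{D:D\text{ is tame, obeys }p_s,\text{ and }V_{s,c}(D)<K_c\text{ for all }c\}$$
is nonempty. These classes are uniformly $\Pi^0_1(\emptyset')$, and they decrease with $s$ because of the stopping convention. By compactness, $\mathcal P=\bigcap_s\mathcal P_s$ is nonempty.

For (a), we may assume $M(\lambda)=1$, replacing $M$ by $(M+1)/(M(\lambda)+1)$. By Lemma 2.2(b), there is $c=\langle n,i,e\rangle$ with $X=\Phi_i^{D_{<n}}$ and $M=M_e^X$. Since $D$ is tame, $X_c(D)=X$. The bit $D^{[c]}(k)$ is prescribed by the rule added for $(c,\xi)$, where $\xi$ is the shortest prefix of $X$ with $\ell_e(\xi)=k+1$. Hence $D^{[c]}\le_TX\oplus\emptyset'$. As $V_{s,c}(D)<K_c$ for all $s$, the martingale $M$ stays below $K_c$ along $D^{[c]}$.

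For (b), let $i_0$ be an index of the constant zero function and put $c_e=\langle0,i_0,e\rangle$. For $r=1,2,\dots$, enumerate $k$ into $A_e$ if the pair $(c_e,0^r)$ yields a rule setting $\langle c_e,k\rangle$ to $1$. These rules apply to every $D$ and prescribe an initial segment of column $c_e$. If $A_e$ is infinite, they prescribe the whole column.

Given a $\Delta^0_2$ martingale, add to it a computable martingale that is unbounded along every finite set, normalize, and write the result as $M_e^\emptyset$. By the proof of (a), it is bounded along $A_e=D^{[c_e]}$. So $A_e$ is infinite and the given martingale is bounded along it. ∎

## 4. Proof of Theorem A

### Part (1)

If $C\gg\emptyset'$, then $C$ computes some $D\in\mathcal P$. This $D$ is almost s-Ramsey by Theorem 3.1(b). By Lemma 2.2, it is not s-Ramsey and $D'\equiv_TD\oplus\emptyset'\le_TC$. The low basis theorem gives $C\gg\emptyset'$ with $C'\equiv_T\emptyset''$, and then $D$ is low$_2$. ∎

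### Part (2)

We combine coding into columns, as in [Dz], with Kurtz's method [Ku] of meeting dense sets using an undominated function.

Let $t\le_TC$ be dominated by no $\Delta^0_2$ function. Fix $D\in\mathcal P$, and let $T\in2^\omega$ be the characteristic function of $\{e:A_e\text{ is infinite}\}$. We build a set $G\le_TC$ whose columns are indexed by binary strings.

Order the strings linearly: $\alpha<\beta$ if $\alpha$ is a proper prefix of $\beta$, or if $\alpha$ has $1$ at their first disagreement. Define
$$R_\alpha^{[\beta]}=\begin{cases}\omega&\text{if }\alpha<\beta,\\ A_e&\text{if }e<|\alpha|,\ \beta=\alpha{\restriction}(e+1)\text{ and }\alpha(e)=1,\\ \emptyset&\text{otherwise.}\end{cases}$$
The sets $R_\alpha$ are uniformly $\emptyset'$-c.e. If $\beta\le\alpha<\gamma$ and $\beta\preceq\gamma$, then $\beta\preceq\alpha$. It follows that
$$\alpha<\gamma\implies R_\gamma\subseteq R_\alpha.\tag{2}$$

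For $\alpha\prec T$, the set $R_\alpha$ is computable both from $\emptyset'$ and from $D$, uniformly in $\alpha$. By Lemma 2.2(a), a single partial $\emptyset'$-computable procedure therefore computes $R_\alpha'$ from $\alpha$ whenever $\alpha\prec T$.

Call $\tau\succeq\sigma$ an *$\alpha$-extension* of $\sigma$ if all its new $1$s lie in $R_\alpha$. For $|\alpha|=2i+j$ with $j<2$, define a uniformly partial $\emptyset'$-computable function $\theta_\alpha$ as follows. On input $\sigma$, first find a proper $\alpha$-extension $\rho$ of $\sigma$ with a new $1$ in each column $\beta\preceq\alpha$ that ends in $1$. Then search for one of the following.

- An $\alpha$-extension $\tau$ of $\rho$ with $W_i^\tau\not\subseteq L_j$. In this case output $\tau$.
- A number $m$ for which the procedure for $R_\alpha'$ reports that $W_i^\tau\subseteq[0,m]$ for every $\alpha$-extension $\tau$ of $\rho$. In this case output $\rho$.

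For every $\alpha$, any output is a proper $\alpha$-extension of $\sigma$. If $\alpha\prec T$, then $\theta_\alpha$ is total. Indeed, the union of the sets $W_i^\tau$ under consideration is c.e. in $D$, so by Lemma 2.2(c) it is either finite or not contained in $L_j$.

**Construction.** At stage $s$ we have defined $G{\restriction}s$. There may be a *plan*, which is a proper extension of $G{\restriction}s$ owned by some string. Some strings may be *marked*. Initially there are no plans or marks.

A string $\alpha$ with $|\alpha|\le s$ is *ready* if all of the following hold:

- $\alpha$ is unmarked;
- there is no plan, or $\alpha$ is less than the owner of the plan;
- within $t(s)$ steps with oracle $\emptyset'$, the computation $\theta_\alpha(G{\restriction}s)$ converges and each $A_e$ with $\alpha(e)=1$ enumerates a number $\ge s$.

If some string is ready, the least such $\alpha$ *acts*. It replaces the plan by $\theta_\alpha(G{\restriction}s)$, becomes its owner, is marked, and unmarks all greater strings. In any case, we copy $G(s)$ from the plan if there is one, and put $G(s)=0$ otherwise. A plan is discarded once it is completed. Clearly $G\le_TC$.

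**Claim.** *Each $\alpha\prec T$ acts at a stage after which no string $\le\alpha$ acts.*

We use induction on $|\alpha|$. A string $\gamma<\alpha$ that is not a prefix of $\alpha$ has $\gamma(e)=1$ for some $e<|\alpha|$ with $A_e$ finite. After some stage no such string is ready. With the induction hypothesis, this shows that strings less than $\alpha$ act at only finitely many stages.

After the last of these stages, or from the start if there are none, $\alpha$ is unmarked. If it then acts, it stays marked forever. Suppose it does not act. Then eventually no plan is owned by a string $\le\alpha$. The time needed to satisfy the third readiness condition, maximized over all possible values of $G{\restriction}s$, is a total $\Delta^0_2$ function of $s$. Since $t$ exceeds it infinitely often, $\alpha$ is ready at arbitrarily late stages. At each of them a string $\le\alpha$ acts, a contradiction. This proves the claim.

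So the last plan of each $\alpha\prec T$ is completed, and by (2) all later $1$s of $G$ lie in $R_\alpha$. By the definition of $\theta_\alpha$, every infinite $W_i^G$ meets both $L_0$ and $L_1$. Thus $G$ is not s-Ramsey.

Suppose $A_e$ is infinite, and let $\beta=T{\restriction}(e+1)$. All but finitely many elements of $G^{[\beta]}$ lie in $R_\beta^{[\beta]}=A_e$. Also $G^{[\beta]}$ is infinite, since the last plan of each longer prefix of $T$ adds a new element to it. So $G$ computes an infinite subset of every infinite $A_e$, and is almost s-Ramsey. ∎

### Part (3)

We add tracing to the argument of [Dz, Theorem 1.5]. Suppose $D\le_TC$ and $\emptyset'\not\le_TD$. Let $m(n)$ be the stage at which the enumeration of $\emptyset'{\restriction}n$ settles.

For each $e<n$ such that $W_e^D$ has at least $3n$ elements by stage $m(n)$, take the class of supersets of the first $3n$ elements enumerated. Let $O_n$ be the union of these clopen classes. Then $\mu(O_n)\le n2^{-3n}\le2^{-2n}$, and $C$ computes a canonical index $F(n)$ of $O_n$.

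Let $(T_n)$ trace $F$. Let $V_n$ be the union of the clopen sets of measure at most $2^{-2n}$ whose indices lie in $T_n$. Then $\mu(V_n)\le2^{-n}$, and $O_n\subseteq V_n$ for almost all $n$.

If $W_e^D$ is infinite, the stage at which its $3n$-th element appears is a $D$-computable function of $n$. This function cannot dominate $m$, since $\emptyset'\not\le_TD$. So every superset of $W_e^D$ lies in infinitely many $V_n$. By Lemma 2.1, $D$ is not almost s-Ramsey. ∎

## 5. Proof of Theorem B

If $D''\le_TC$, two applications of relativized jump inversion give $E\ge_TD$ with $E''\equiv_TC$. All three classes of sets are closed upward under $\le_T$. So the first assertion follows from Theorem A(1), and for (1)$\Rightarrow$(2) it suffices to obtain $D''\le_TC$. The implication (2)$\Rightarrow$(3) is trivial.

### (3) implies (1)

The coding below is related to the analysis of parallelized Ramsey's theorem in [BR]. Here no uniformity of the solutions is assumed.

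Let $D$ be s-Ramsey. There is a uniformly $D'$-computable list $(H_k)$ of infinite sets that includes every infinite $D$-computable set. To define $H_k$, list $\Phi_k^D(0),\Phi_k^D(1),\dots$ as long as these values converge and strictly increase. At the first failure, which $D'$ detects, continue with consecutive larger integers.

Fix a $\emptyset'$-computable enumeration $(\emptyset''_s)$ of $\emptyset''$, and put
$$E_x=\{s:\Phi_{x,s}^{\emptyset''_s}(x)\!\downarrow\,=1\}.$$
These sets are uniformly $\Delta^0_2$. The set $E_x$ is cofinite if $\Phi_x^{\emptyset''}(x)=1$, and finite if $\Phi_x^{\emptyset''}(x)=0$.

Given $x$, search for $k$ and $j<2$ such that $E_x(s)=j$ for all $s\in H_k$. This condition is $\Pi^0_1(D')$, so $D''$ decides it. The search ends because $D$ is s-Ramsey. The resulting $j$ equals $\Phi_x^{\emptyset''}(x)$ whenever that value is $0$ or $1$. Hence $D''\gg\emptyset''$. ∎

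### (1) implies (2)

Fix $C\gg\emptyset''$. A *low$_2$ index* for $Z$ is an index of a reduction of $Z''$ to $\emptyset''$. We need a uniform form of the low$_2$ theorem of Cholak, Jockusch and Slaman [CJS]. We include the proof, which uses their first-jump control, to verify the uniformity.

**Lemma 5.1.** *From a low$_2$ index for $Z$ and an index for a computable $f:[\omega]^2\to2$, the oracle $C$ finds a low$_2$ index for $Z\oplus H$, for some infinite $f$-homogeneous set $H$.*

*Proof.* By the low basis theorem, uniformly obtain $R\gg Z'$ with $R'\le_TZ''$. Say that a finite set $F$ *halts* $e$ if $\Phi_e^{Z\oplus F}(e)$ converges and queries $F$ only at numbers $\le\max F$.

Using $R$, we build a sequence of triples $(F_0,F_1,X)$ such that:

- $F_i$ is finite and homogeneous of color $i$;
- $X$ is infinite and lies above $F_0\cup F_1$;
- $f(x,y)=i$ for $x\in F_i$ and $y\in X$;
- $X$ is given with a reduction of $(Z\oplus X)'$ to $Z'$.

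Start with $(\emptyset,\emptyset,\omega)$ and counters $e_0=e_1=0$. At each step ask:

> For every partition $X=X_0\sqcup X_1$, are there $i<2$ and a finite $E\subseteq X_i$, homogeneous of color $i$, such that $F_i\cup E$ halts $e_i$?

By compactness this question is $\Sigma^0_1(Z\oplus X)$, so $R$ answers it.

If the answer is yes, find $u$ such that $E$ can always be chosen within $[0,u]$. Partition the elements $y>u$ of $X$ according to the pattern $(f(x,y))_{x\in X\cap[0,u]}$. Infinitude of a piece is $\Pi^0_1(Z')$, so $R$ selects an infinite piece as the new $X$. Its pattern partitions the old $X\cap[0,u]$ and so yields $i$ and $E$. Add $E$ to $F_i$, declare that $e_i$ converges on side $i$, and increase $e_i$ by one.

If the answer is no, the low basis theorem gives a counterexample partition that is low over $Z\oplus X$. Use $R$ to select an infinite $X_i$ as the new $X$. Declare that $e_i$ diverges on side $i$, and increase $e_i$ by one.

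Some counter tends to infinity. For each $i$, the assertion that $e_i$ does so is $\Pi^0_2(R)$, hence uniformly $\Pi^0_1(\emptyset'')$. So $C$ selects such an $i$. Let $H$ be the union of the sets $F_i$ for this $i$.

Consider the program that queries $m,m+1,\dots$ until it finds an element of the second oracle. It cannot be declared divergent, since a large singleton $E\subseteq X_i$ would contradict the negative answer. As $m$ is arbitrary, $H$ is infinite. Consequently all declarations on side $i$ are correct for $Z\oplus H$. Thus $(Z\oplus H)'\le_TR$, and $(Z\oplus H)''\le_TR'\le_T\emptyset''$, uniformly in $i$ and the given indices. ∎

Since $\emptyset''$ lists the total computable colorings, we obtain sets $Z_0=\emptyset$ and $Z_{n+1}=Z_n\oplus H_n$, where $H_n$ is infinite and homogeneous for the $n$-th coloring and the sets $Z_n''$ are uniformly $C$-computable. It remains to find $D$ computing every $Z_n$ with $D''\le_TC$. We use Sacks's pointed perfect trees [Sa].

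We define $Z_n$-computable perfect function trees $T_n:2^{<\omega}\to2^{<\omega}$, with indices found by $C$, such that every path through $T_n$ computes $Z_n$. Let $T_0$ be the identity. Given $T_n$, ask $Z_n''$ whether
$$\exists\sigma\,\exists x\,\forall\tau\succeq\sigma\quad\Phi_n^{T_n(\tau)}(x)\!\uparrow.$$
If so, let $S$ be the full subtree of $T_n$ above such a $\sigma$. Then $\Phi_n$ is partial on every path through $S$. If not, a $Z_n$-computable search gives a perfect subtree $S$ with $\Phi_n^{S(\sigma)}(|\sigma|)\!\downarrow$ for all $\sigma$. Then $\Phi_n$ is total on every path through $S$.

For $|\sigma|=k$, put
$$T_{n+1}(\sigma)=S\big(\sigma(0)\,Z_{n+1}(0)\cdots\sigma(k-1)\,Z_{n+1}(k-1)\big).$$
A path through $T_{n+1}$ computes $Z_n$, hence $S$, hence $Z_{n+1}$.

By compactness some $D$ is a path through every $T_n$. This $D$ is Ramsey. Moreover $C$ decides for each $n$ whether $\Phi_n^D$ is total, so $D''\le_TC$. Choosing $C\gg\emptyset''$ with $C'\equiv_T\emptyset'''$ makes $D$ low$_3$. ∎

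## 6. Proof of Theorem C

In an $\omega$-model, $\mathsf{ASRAM}$ says the following:

> For every $X$ there is $Y$ such that every martingale $M\le_TX'$ is bounded along some $A\le_TX'$ that has a $Y$-computable solution.

Here $M$ and $A$ need not belong to the model. The formulation in [Dz, Definition 5.3] uses $X$-computable approximations to $M$ and $A$, and is equivalent to this one by the limit lemma. Each approximation to $M$ can be made a martingale by keeping it up to the last level, at most the stage number, through which it is one, and making no further bets. Also, a solution to $A$ together with $X$ computes an infinite homogeneous set for the stable coloring approximating $A$.

### Part (1)

Take a low$_2$ set $D\in\mathcal P$, as in the proof of Theorem A(1), and consider the Turing ideal $\{X:\exists n\ X\le_TD_{<n}\}$. By Theorem 3.1(a), $Y=D_{<n+1}$ witnesses $\mathsf{ASRAM}$ for every $X\le_TD_{<n}$. By Lemma 2.2(c), the ideal contains no solution to $L_0$, so $\mathsf{SRT}^2_2$ fails. ∎

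### Part (2): the preserved property

Identify a tuple $\vec Y\in(2^\omega)^n$ with a subset of $n\times\omega$. A family of tuples is *centered* if each of its finite nonempty subfamilies has infinite intersection. Let $\chi(\mathcal F)$ be the least number of centered families covering $\mathcal F$, or $\infty$ if there is no finite cover.

The function $\chi$ is monotone and subadditive. If $\chi(\mathcal F)>m$, then some finite subfamily has $\chi>m$, by compactness of $m^{\mathcal F}$. Projecting onto a nonempty set of the $n$ coordinates cannot decrease $\chi$, because the preimage of a centered family is centered.

Call $\vec B$ *$Z$-dispersed* if every $\Pi^0_1(Z)$ class containing $\vec B$ has $\chi=\infty$. This is a strengthening of partition genericity [MP] of the complement. A $Z$-dispersed set has no infinite $Z$-computable subset $H$, since the supersets of $H$ form a centered $\Pi^0_1(Z)$ class.

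Write $\forall^*B\,\varphi(B)$ if the $\Delta^0_2$ sets $B$ failing $\varphi$ form a $\Delta^0_2$-null class. Call $Z$ *modest* if, for every $n\ge1$,
$$\forall^*B_1\cdots\forall^*B_n\quad(B_1,\dots,B_n)\text{ is }Z\text{-dispersed}.$$
The case $n=1$ shows that a modest set computes no almost s-Ramsey set. We show that $\emptyset$ is modest and that homogeneous sets can be added while preserving modesty.

**Lemma 6.1.** *The empty set is modest.*

*Proof.* We first show that every closed $Q\subseteq(2^\omega)^n$ of positive measure has $\chi(Q)=\infty$, by a variant of Sierpiński's argument that ultrafilters are not measurable. Otherwise $Q$ is covered by distinct nonprincipal ultrafilters $\mathcal U_1,\dots,\mathcal U_m$ on $n\times\omega$. Choose a cylinder in which $Q$ has relative measure greater than $1-2^{-m}$. Choose pairwise disjoint sets $P_k\in\mathcal U_k$ avoiding the coordinates fixed by the cylinder.

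The $2^m$ maps $Y\mapsto Y\triangle\bigcup_{k\in I}P_k$, for $I\subseteq\{1,\dots,m\}$, preserve the cylinder and the measure. So some $Y$ has all its images in $Q$. But its image for $I=\{k:Y\in\mathcal U_k\}$ belongs to no $\mathcal U_k$, a contradiction.

Hence every Kurtz random tuple, meaning one in no $\Pi^0_1$ class of measure zero, is $\emptyset$-dispersed. By induction on $n$, it now suffices to prove that if $\vec B$ is a Kurtz random tuple of $\Delta^0_2$ sets, possibly empty, then
$$\forall^*Y\quad(\vec B,Y)\text{ is Kurtz random}.$$

List the $\Pi^0_1$ classes $Q_e$ of the relevant arity, with decreasing clopen approximations $Q_{e,s}$. Denote sections by superscripts. Suppose $\mu(Q_e)=0$. For rational $\varepsilon>0$, the class $\{\vec X:\mu(Q_e^{\vec X})\ge\varepsilon\}$ is $\Pi^0_1$, and it has measure zero by Fubini's theorem. So $\mu(Q_e^{\vec B})=0$.

For $k=\langle e,l\rangle$, use $\emptyset'$ to search for either an $s$ with $\mu(Q_{e,s}^{\vec B})\le2^{-k}$ or a rational $\varepsilon>0$ with $\mu(Q_e)\ge\varepsilon$. By the preceding paragraph, the search ends. Put $V_k=Q_{e,s}^{\vec B}$ in the first case and $V_k=\emptyset$ in the second. If $(\vec B,Y)$ is not Kurtz random, then $Y$ lies in infinitely many $V_k$. Now apply Lemma 2.1. ∎

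Fix $Z$. For infinite $G$, let $Q_e[G]$ be the $e$-th $\Pi^0_1(Z\oplus G)$ class of tuples, with the arity determined by context. For finite $F$, define $Q_e[F]$ by allowing only computations that query $F$ at numbers $\le\max F$. The classes $Q_e[F]$ are uniformly $\Pi^0_1(Z)$, and $Q_e[G]$ is their decreasing intersection over the finite initial segments $F$ of $G$.

**Lemma 6.2.** *For every coloring $f\le_TZ$ there is an infinite set $Y$ such that $\lim_{y\in Y}f(x,y)$ exists for every $x$, and every $Z$-dispersed tuple of $\Delta^0_2$ sets is $(Z\oplus Y)$-dispersed.*

*Proof.* Use Mathias conditions $(F,X)$ with $X\le_TZ$ infinite. We can always enlarge $F$, and for any $x$ we can shrink $X$ so that $f(x,\cdot)$ is constant on it.

Given an index $e$ and a $Z$-dispersed tuple $\vec B$, consider the $\Pi^0_1(Z)$ class
$$Q=\bigcap\{Q_e[F\cup E]:E\subseteq X\text{ finite}\}.$$
If $\vec B\notin Q$, extending $F$ by a suitable $E$ ensures $\vec B\notin Q_e[Y]$. If $\vec B\in Q$, then $\chi(Q)=\infty$, and $Q\subseteq Q_e[Y]$ for every infinite $Y$ satisfying the condition. There are only countably many requirements, so we can meet them all. ∎

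The next lemma uses Liu's forcing with $\Pi^0_1$ classes of partitions and his cross-product operation [L1, L2].

**Lemma 6.3.** *Let $\omega=A_0\sqcup A_1$ be any partition with $A_0\not\le_TZ$. There are infinite sets $G_0\subseteq A_0$ and $G_1\subseteq A_1$ with the following property. Whenever $\vec B_0,\vec B_1$ are nonempty tuples of $\Delta^0_2$ sets whose concatenation is $Z$-dispersed, there is $i<2$ such that $\vec B_i$ is $(Z\oplus G_i)$-dispersed.*

*Proof.* A *condition* consists of:

- a finite set $J$ of *parts* and a number $t$;
- stems $F_i^j\subseteq A_i\cap[0,t)$, for $j\in J$ and $i<2$;
- a nonempty $\Pi^0_1(Z)$ class $\mathcal C$ of functions $c:[t,\infty)\to J$.

An *$i$-continuation* of part $j$ is a set $G$ with $F_i^j\subseteq G\subseteq F_i^j\cup c^{-1}(j)$ for some $c\in\mathcal C$. It need not be a subset of $A_i$. By compactness of $\mathcal C$, the $i$-continuations of $j$ are closed under increasing unions.

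An *extension* is a condition with $t'\ge t$, together with a parent map $J'\to J$, such that every $i$-continuation of a new part is an $i$-continuation of its parent.

Suppose $E\subseteq A_i$ is finite and is contained in $c^{-1}(j)$ for some $c\in\mathcal C$. To *append* $E$, add it to $F_i^j$, choose $t'\ge t$ above $E$, and use the class
$$\{c{\restriction}[t',\infty):c\in\mathcal C,\ E\subseteq c^{-1}(j)\}.$$
This gives an extension with the identity as parent map.

A *requirement* is a tuple $(\vec B_0,\vec B_1,e_0,e_1,m)$, where $m\ge1$ and $\vec B_0,\vec B_1$ are as in the statement. Part $j$ *satisfies* it if there is $i<2$ such that every infinite $i$-continuation $G$ of $j$ has
$$\vec B_i\notin Q_{e_i}[G]\quad\text{or}\quad\chi(Q_{e_i}[G])>m.\tag{3}$$
Satisfaction passes from a part to its children.

**Claim.** *For each requirement, every condition has an extension all of whose parts satisfy it.*

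Let $K$ be the set of parts not satisfying the requirement. We use induction on $|K|$, the case $K=\emptyset$ being trivial. For $\vec Y=\vec Y_0\vec Y_1$ of the same shape as $\vec B=\vec B_0\vec B_1$, let $S(\vec Y)$ be the class of pairs $(c,d)$, with $c\in\mathcal C$ and $d:[t,\infty)\to2$, such that
$$\vec Y_i\in Q_{e_i}[F_i^j\cup E]\quad\text{for all }j\in K,\ i<2,\text{ and finite }E\subseteq c^{-1}(j)\cap d^{-1}(i).$$
The relation $(c,d)\in S(\vec Y)$ is $\Pi^0_1(Z)$.

*Case 1: $S(\vec B)=\emptyset$.* Take any $c\in\mathcal C$, and let $d(x)=i$ for $x\in A_i$. We obtain $j\in K$, $i<2$ and a finite $E\subseteq c^{-1}(j)\cap A_i$ with $\vec B_i\notin Q_{e_i}[F_i^j\cup E]$. After appending $E$, part $j$ satisfies the requirement. Apply the induction hypothesis.

*Case 2: $S(\vec B)\neq\emptyset$.* By compactness, $\{\vec Y:S(\vec Y)\ne\emptyset\}$ is a $\Pi^0_1(Z)$ class. It contains the $Z$-dispersed tuple $\vec B$, so it contains a finite family $\{\vec Y^l:l<N\}$ with $\chi>2|J|m$.

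Call $I\subseteq N$ *big* if $\chi(\{\vec Y^l:l\in I\})>m$. By subadditivity, every partition of $N$ into $2|J|$ pieces has a big piece.

Let $\mathcal L$ consist of the nonempty $L\subseteq N$ for which $\bigcap_{l\in L}\vec Y^l$ is finite. Let $W$ be a finite set containing all these finite intersections. Call a sequence $(\vec X^l)_{l<N}$ *admissible* if $\bigcap_{l\in L}\vec X^l\subseteq W$ for every $L\in\mathcal L$. This is a $\Pi^0_1$ property, and $(\vec Y^l)_{l<N}$ has it. Every partition of a big set into $m$ pieces has a piece that includes a member of $\mathcal L$. Hence
$$\chi(\{\vec X^l:l\in I\})>m\quad\text{whenever }(\vec X^l)\text{ is admissible and }I\text{ is big}.\tag{4}$$

The new parts are the triples $(j,i,I)$ with $j\in J$, $i<2$ and $I$ big. Such a part has parent $j$ and the same stems as $j$. We keep the same $t$. Let $\mathcal C'$ consist of the functions $c'$ for which there are an admissible $(\vec X^l)$ and pairs $(c_l,d_l)\in S(\vec X^l)$ such that, for all $x\ge t$,
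$$c'(x)=(j,i,I)\implies(c_l(x),d_l(x))=(j,i)\text{ for all }l\in I.$$

By compactness, $\mathcal C'$ is $\Pi^0_1(Z)$. To see that it is nonempty, take $\vec X^l=\vec Y^l$ and any $(c_l,d_l)\in S(\vec Y^l)$. For each $x$, the map $l\mapsto(c_l(x),d_l(x))$ has a big fiber, which supplies a value for $c'(x)$. Since big sets are nonempty, we have defined an extension.

Let $j\in K$, and let $G$ be an infinite $i$-continuation of $(j,i,I)$, with witnesses as above. Then $\vec X_i^l\in Q_{e_i}[G]$ for all $l\in I$. By (4) and the projection property of $\chi$, we get $\chi(Q_{e_i}[G])>m$. Children of parts outside $K$ inherit satisfaction. This proves the claim.

Call part $j$ *live* if for each $i<2$ there is $c\in\mathcal C$ with $c^{-1}(j)\cap A_i\ne\emptyset$. By considering continuations with one new element, we see that the parent of a live part is live.

Every condition has a live part. Otherwise there is $v:J\to2$ with $c^{-1}(j)\subseteq A_{v(j)}$ for all $c\in\mathcal C$ and $j\in J$. Then $\{v\circ c:c\in\mathcal C\}$ is a $\Pi^0_1(Z)$ class whose only member is the characteristic function of $A_1$ on $[t,\infty)$. This contradicts $A_0\not\le_TZ$.

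Start with one part, $t=0$ and empty stems, and alternate between two kinds of step. In the first kind, apply the claim to the next of the countably many requirements. In the second, go through the pairs $(j,i)$ and append a singleton to $F_i^j$ whenever possible. A part that is live after such a step has had both its stems enlarged.

König's lemma gives an infinite path of live parts under the parent maps. Let $G_i$ be the union of the $i$-stems along this path. Then $G_i\subseteq A_i$ is infinite, and it is an $i$-continuation of every part on the path. So for each requirement, (3) holds with $G=G_i$ for some $i$. If neither $\vec B_i$ were $(Z\oplus G_i)$-dispersed, suitable $e_0,e_1,m$ would contradict this. ∎

**Lemma 6.4.** *If $Z$ is modest, then every coloring $f\le_TZ$ has an infinite homogeneous set $H$ such that $Z\oplus H$ is modest.*

*Proof.* Take $Y=\{y_0<y_1<\cdots\}$ from Lemma 6.2. Then $Z_1=Z\oplus Y$ is modest. Put $A_i=\{k:\lim_{y\in Y}f(y_k,y)=i\}$.

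It suffices to find a solution $G$ to $A_0$ with $Z_1\oplus G$ modest. Indeed, $Z_1\oplus G$ then computes an infinite homogeneous set by thinning $\{y_k:k\in G\}$, and modesty is closed downward under $\le_T$.

If $A_0\le_TZ_1$, let $G$ be an infinite $A_i$. Otherwise take $G_0,G_1$ from Lemma 6.3 over $Z_1$, and suppose that neither $Z_1\oplus G_i$ is modest. Choose arities $n_0,n_1$ witnessing the two failures. Since $Z_1$ is modest,
$$\forall^*\vec B_0\ \forall^*\vec B_1\quad\vec B_0\vec B_1\text{ is }Z_1\text{-dispersed},$$
where $\forall^*\vec B_i$ abbreviates a block of $n_i$ quantifiers.

These quantifiers are monotone. So the failure for $G_0$ gives a $\Delta^0_2$ tuple $\vec B_0$ that is not $(Z_1\oplus G_0)$-dispersed and for which the inner statement, beginning with $\forall^*\vec B_1$, holds. The failure for $G_1$ then gives a $\Delta^0_2$ tuple $\vec B_1$ that is not $(Z_1\oplus G_1)$-dispersed and for which $\vec B_0\vec B_1$ is $Z_1$-dispersed. This contradicts Lemma 6.3. ∎

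Starting from Lemma 6.1 and iterating Lemma 6.4, we obtain a $\le_T$-increasing sequence of modest sets such that every coloring computable in one of them has an infinite homogeneous set computable in a later one. The Turing ideal they generate satisfies $\mathsf{RT}^2_2$ and contains no almost s-Ramsey set. So $\mathsf{ASRAM}$ fails there, already for $X=\emptyset$. This completes the proof of Theorem C. ∎
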